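\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\ehk}{\mathrm{e}_{\mathrm{HK}}}
\DeclareMathOperator{\edim}{edim}

\begin{document}
\title{A gap theorem for the Hilbert-Kunz multiplicity of the square of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert-Kunz multiplicity of $J^2$ is at most $\ell^*(J)+1$ times that of $J$, where $\ell^*$ denotes $*$-spread. We show that equality holds exactly when $J$ is a parameter ideal up to tight closure, and that otherwise it fails by a proportion bounded below in terms of the dimension alone.
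\end{abstract}
\maketitle

\section{Introduction}

An $\m$-primary ideal $J$ of a Noetherian local ring $(R,\m)$ satisfies
\[
\lambda(R/J^2)\le (\mu(J)+1)\,\lambda(R/J),
\]
with equality exactly when $J/J^2$ is free over $R/J$.\footnote{We write $\lambda$ for length, $\mu$ for the least number of generators, and $\edim$ for embedding dimension.} If $J$ has finite projective dimension, then equality forces $J$ to be generated by a regular sequence, by the theorem of Ferrand \cite{Fe} and Vasconcelos \cite{Va}. Some hypothesis of this kind is needed, since equality always holds for $J=\m$.

In characteristic $p>0$ there is a parallel inequality, in which Hilbert-Kunz multiplicity replaces length and the $*$-spread $\ell^*$ replaces $\mu$. Epstein and Validashti \cite{EVa} proved that $\m$-primary ideals $I$ and $J$ satisfy
\begin{equation}\label{eq:EV}
\ehk(IJ)\le \ell^*(J)\,\ehk(I)+\ehk(J),
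\end{equation}
and they studied the case of equality over quasi-unmixed excellent rings. When $\ell^*(J)\ge2$, they showed that equality implies $J\subseteq I^*$. They obtained the converse when $J$ has the same tight closure as a parameter ideal. In particular, such ideals give equality for $I=J$.

This leaves the question of whether any other ideal does so, that is, whether the Ferrand--Vasconcelos theorem has a Hilbert-Kunz analogue. To our knowledge it has not been answered. Our main result answers it in every local ring of characteristic $p$, and shows in addition that no other ideal comes close to equality. For $d\ge1$, put
\[
\gamma_d=\frac{2}{(2d-1)^d+1}.
\]
Thus $\gamma_1=1$, $\gamma_2=1/5$ and $\gamma_3=1/63$.

\begin{thm}\label{thm:main}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\ge1$, and let $J\subseteq I$ be $\m$-primary ideals.
\begin{enumerate}[(a)]
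\item If $\ell^*(J)=d$, then $\ehk(IJ)=d\,\ehk(I)+\ehk(J)$.
\item If $\ell^*(J)>d$, then
\[
\ehk(IJ)\le(\ell^*(J)-1)\,\ehk(I)+(2-\gamma_d)\,\ehk(J).
\]
\end{enumerate}
In particular, $\ehk(J^2)=(\ell^*(J)+1)\,\ehk(J)$ if and only if there is a parameter ideal $K$ with $K\subseteq J\subseteq K^*$. For every other $J$,
\begin{equation}\label{eq:gap}
\ehk(J^2)\le(\ell^*(J)+1-\gamma_d)\,\ehk(J).
\end{equation}
\end{thm}

Part (a) is the known case, and we include its short proof. The new statement is (b). It requires no assumption on projective dimension, excellence or unmixedness, and its constant does not depend on $p$.

From the theorem we deduce a regularity criterion (Corollary~\ref{cor:regular}), and we determine when \eqref{eq:EV} is an equality for all pairs with $\ell^*(J)\ge2$ and $\ehk(I)>(1-\gamma_d)\ehk(J)$ (Proposition~\ref{prop:pairs}). Because $\gamma_d$ is independent of $p$, the estimate also passes to characteristic zero. This gives quantitative forms of Lech's theorem on embedding dimensions under flat maps, and of the Ferrand--Vasconcelos theorem over regular rings (Corollaries~\ref{cor:lech} and~\ref{cor:FV}).

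Two points are left open. We do not find the best constant, although Example~\ref{ex:upper} shows that it is at most $4/(d+4)$ for even $d$. We also do not treat rings of mixed characteristic in Section~\ref{sec:lech}.

\section{Preliminaries}

All rings are commutative and Noetherian. Through Section~\ref{sec:pairs}, $(R,\m)$ is local of characteristic $p>0$ and dimension $d\ge1$, and $q$ ranges over the powers of $p$. The ideal $I^{[q]}$ is generated by the $q$th powers of the elements of $I$, and $I^*$ is the tight closure of $I$ \cite{HH}.

\begin{definition}
For an $\m$-primary ideal $I$, the \emph{Hilbert-Kunz multiplicity} is
\[
\ehk(I)=\lim_{q\to\infty}\lambda(R/I^{[q]})/q^d .
\]
\end{definition}

The limit exists and is positive \cite{Mo}. It is unchanged when $R$ is replaced by $R[X]_{\m R[X]}$, whose residue field is infinite. If $R$ is regular, then $\ehk(I)=\lambda(R/I)$, because Frobenius is flat \cite{Ku}. If $I$ is generated by a system of parameters $f_1,\dots,f_d$, then $\ehk(I)$ is the Hilbert-Samuel multiplicity of $I$ \cite[Theorem 2]{Le1}. Hence in that case
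\begin{equation}\label{eq:squares}
\ehk\bigl((f_1^2,\dots,f_d^2)\bigr)=2^d\,\ehk\bigl((f_1,\dots,f_d)\bigr).
\end{equation}

\begin{definition}
The \emph{$*$-spread} $\ell^*(J)$ is the least number of generators of an ideal $K$ with $K\subseteq J\subseteq K^*$.
\end{definition}

This invariant was introduced by Epstein \cite{Ep}. If $J$ is $\m$-primary, then so is every such $K$, and therefore $d\le\ell^*(J)\le\mu(J)$.

The only property of tight closure used in our proofs is the first assertion of the next result.

\begin{thm}[{\cite[Theorem 8.17]{HH}}]\label{thm:HH}
Let $K\subseteq J$ be $\m$-primary ideals. If $J\subseteq K^*$, then $\ehk(J)=\ehk(K)$. The converse holds if $R$ is a complete domain.
\end{thm}

If $K\subseteq J\subseteq K^*$, then $IJ\subseteq(IK)^*$ and $I+J\subseteq(I+K)^*$. So for every $\m$-primary ideal $I$ we also have
\begin{equation}\label{eq:replace}
\ehk(IJ)=\ehk(IK),\qquad \ehk(I+J)=\ehk(I+K).
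\end{equation}

Finally, we need the following theorem of Northcott and Rees.

\begin{thm}[\cite{NR}]\label{thm:NR}
Suppose that $R/\m$ is infinite, and let $\ccc$ be a proper ideal. Then there is an ideal $\ccc_0$, generated by at most $d$ members of a minimal generating set of $\ccc$, and an integer $k\ge0$ such that $\ccc^n=\ccc_0^{\,n-k}\ccc^k$ for all $n\ge k$.
\end{thm}

\section{Proof of the Main Result}

We begin with two lemmas on colengths, which hold in any characteristic. The first is a standard concavity property, familiar from the study of Hilbert-Kunz functions in \cite{MT} and \cite{MM}.

\begin{lemma}\label{lem:concave}
Let $\bbb$ be an ideal and $g\in\m$ an element such that $\bbb+(g)$ is $\m$-primary. Put $\phi(a)=\lambda\bigl(R/(\bbb+(g^a))\bigr)$ for $a\ge1$. Let $1\le m\le n$ be integers and let $t=m/n$. Then
\begin{enumerate}[(a)]
\item $\phi(m)\ge t\,\phi(n)$;
\item $\phi(n)-\phi(m)\ge(1-t)\bigl(\phi(2n)-\phi(n)\bigr)$.
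\end{enumerate}
\end{lemma}

\begin{proof}
Set $\phi(0)=0$. For $a\ge0$, multiplication by $g$ induces a surjection
\[
\frac{\bbb+(g^a)}{\bbb+(g^{a+1})}\longrightarrow\frac{\bbb+(g^{a+1})}{\bbb+(g^{a+2})} .
\]
So the increments $\phi(a+1)-\phi(a)$ do not increase with $a$. The average of the first $m$ increments is then at least the average of the first $n$, which is (a). Each of the $n-m$ increments between $m$ and $n$ is at least the average of the $n$ increments between $n$ and $2n$, which gives (b).
\end{proof}

Lech \cite{Le2} showed that if the generators of an ideal $K$ form a basis of $K/K^2$ over $R/K$, then colength is additive when one of them is factored. Kunz \cite{Ku} used this to prove that a ring with flat Frobenius is regular. The next lemma is an approximate version of that argument. Its essential feature is that the error term depends on the exponents only through their ratio.

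\begin{lemma}\label{lem:key}
Let $\bbb$ be an ideal and let $g_1,\dots,g_{d+1}\in\m$ be such that $\bbb+(g_1,\dots,g_{d+1})$ is $\m$-primary. For positive integers $a_i$, put
\[
L(a_1,\dots,a_{d+1})=\lambda\bigl(R/(\bbb+(g_1^{a_1},\dots,g_{d+1}^{a_{d+1}}))\bigr).
\]
Let $1\le m\le n$, let $t=m/n$, and assume that $g_{d+1}^n\in(g_1^m,\dots,g_d^m)$. Set $V=L(n,\dots,n)$, and let $V_i$ be the value of $L$ with $2n$ in position $i$ and $n$ elsewhere. Then
\[
V\le\frac{(2/t-1)^d+1}{2}\cdot\max_{1\le i\le d+1}(2V-V_i).
\]
\end{lemma}

\begin{proof}
Write $\Delta=\max_i(2V-V_i)$. For $0\le j\le d$, let
\[
U_j=L(\underbrace{m,\dots,m}_{j},n,n,\dots,n),\qquad
W_j=L(\underbrace{m,\dots,m}_{j},2n,n,\dots,n).
\]
Applying Lemma~\ref{lem:concave}(a) in each of the first $j$ positions gives
\begin{equation}\label{eq:W}
W_j\ge t^jV_{j+1}\ge t^j(2V-\Delta).
\end{equation}
For $j<d$, Lemma~\ref{lem:concave}(b) in position $j+1$ gives
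$U_j-U_{j+1}\ge(1-t)(W_j-U_j)$, that is,
\begin{equation}\label{eq:U}
U_{j+1}\le(2-t)U_j-(1-t)W_j .
\end{equation}

\smallskip
\noindent\textbf{Claim:} For $0\le j\le d$, we have
$U_j\le t^jV+\frac12\bigl((2-t)^j-t^j\bigr)\Delta$.

\begin{proof}[Proof of Claim]
For $j=0$ both sides equal $V$. Assume the claim for some $j<d$, and substitute it and \eqref{eq:W} into \eqref{eq:U}. In the resulting upper bound for $U_{j+1}$, the coefficient of $V$ is
\[
(2-t)t^j-2(1-t)t^j=t^{j+1}.
\]
The coefficient of $\Delta$ is
\[
\tfrac12(2-t)\bigl((2-t)^j-t^j\bigr)+(1-t)t^j=\tfrac12\bigl((2-t)^{j+1}-t^{j+1}\bigr).
\]
This proves the claim for $j+1$.
\end{proof}

The assumption on $g_{d+1}^n$ means that the last generator is redundant in the ideals defining $U_d$ and $W_d$. Hence $W_d=U_d$. By \eqref{eq:W} and the claim,
\[
t^d(2V-\Delta)\le t^dV+\tfrac12\bigl((2-t)^d-t^d\bigr)\Delta .
\]
Thus $t^dV\le\frac12\bigl((2-t)^d+t^d\bigr)\Delta$, and we divide by $t^d$.
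\end{proof}

We now apply this to Frobenius powers.

\begin{prop}\label{prop:core}
Suppose that $R/\m$ is infinite. Let $\bbb$ be an ideal, and let $\ccc$ be an ideal generated by $d+1$ elements, such that $\bbb+\ccc$ is $\m$-primary. Then we can write $\ccc=\ccc'+(g)$, with $\ccc'$ generated by $d$ elements, in such a way that
\[
\ehk\bigl(\bbb+\ccc'+(g^2)\bigr)\le(2-\gamma_d)\,\ehk(\bbb+\ccc).
\]
\end{prop}

\begin{proof}
Choose $\ccc_0$ and $k$ as in Theorem~\ref{thm:NR}. List a minimal generating set of $\ccc$ so that the generators of $\ccc_0$ come first, and append zeros if necessary. This gives generators $g_1,\dots,g_{d+1}$ of $\ccc$ with
\[
g_{d+1}^{\,n}\in(g_1,\dots,g_d)^{n-k}\qquad\text{for all }n\ge k.
\]
For $q\ge k+d$, let $m=\lfloor(q-k)/d\rfloor$. Then $1\le m\le q$ and $q-k>d(m-1)$. Every monomial of degree $q-k$ in $g_1,\dots,g_d$ is therefore divisible by some $g_i^m$, and so $g_{d+1}^{\,q}\in(g_1^m,\dots,g_d^m)$.

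Put $K=\bbb+\ccc$ and $K_i=\bbb+(g_j: j\ne i)+(g_i^2)$ for $1\le i\le d+1$. Apply Lemma~\ref{lem:key} with $n=q$ and with $\bbb^{[q]}$ in place of $\bbb$. In its notation,
\[
V=\lambda(R/K^{[q]}),\qquad V_i=\lambda(R/K_i^{[q]}).
\]
Divide the conclusion by $q^d$ and let $q\to\infty$. Since $m/q\to1/d$, we obtain
\[
\gamma_d\,\ehk(K)\le\max_i\bigl(2\ehk(K)-\ehk(K_i)\bigr).
\]
Choose $i$ attaining the maximum, and take $g=g_i$ and $\ccc'=(g_j:j\ne i)$.
\end{proof}

The last lemma collects the basic properties of the difference between the two sides of \eqref{eq:EV}. Its conclusions are essentially those of \cite{EVa}. We give a proof in order to have them with no hypotheses on $R$.

\begin{lemma}\label{lem:defect}
Let $K=(f_1,\dots,f_\ell)$ be $\m$-primary. For an $\m$-primary ideal $I$, put
\[
\delta(I)=\ell\,\ehk(I)+\ehk(K)-\ehk(IK).
\]
\begin{enumerate}[(a)]
\item If $I\subseteq I'$ are $\m$-primary, then $0\le\delta(I')\le\delta(I)$.
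\item If $\ell\ge2$, then $\ehk(I)-\ehk(I+K)\le2\delta(I)$.
\item If $\ell=d$ and $K\subseteq I$, then $\delta(I)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_q(I)$ be the image in $(R/I^{[q]})^\ell$ of the module of relations on $f_1^q,\dots,f_\ell^q$. The exact sequence
\begin{equation}\label{eq:ses}
0\rightarrow N_q(I)\rightarrow(R/I^{[q]})^\ell\rightarrow K^{[q]}/(IK)^{[q]}\rightarrow0
\end{equation}
shows that $\delta(I)=\lim_{q\to\infty}\lambda(N_q(I))/q^d$. Since $N_q(I)$ maps onto $N_q(I')$, this proves (a).

For (b), consider the Koszul relations. They show that the projection of $N_q(I)$ to the first coordinate contains the classes of $f_2^q,\dots,f_\ell^q$, and that its projection to the second coordinate contains the class of $f_1^q$. The sum of these two projections thus contains $(I+K)^{[q]}/I^{[q]}$. So this module has length at most $2\lambda(N_q(I))$, and (b) follows in the limit.

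For (c), it is enough by (a) to show that $\delta(K)\le0$. The module $(K^2)^{[q]}/(f_1^{2q},\dots,f_d^{2q})$ is generated by the $2^d-d-1$ squarefree monomials of degree at least two in $f_1^q,\dots,f_d^q$. Adjoining these in order of decreasing degree gives a filtration whose factors are cyclic and killed by $K^{[q]}$. By \eqref{eq:squares},
\[
2^d\,\ehk(K)\le\ehk(K^2)+(2^d-d-1)\,\ehk(K).
\]
This says that $\delta(K)\le0$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\ell^*(J)$, and choose $K=(f_1,\dots,f_\ell)$ with $K\subseteq J\subseteq K^*$. By Theorem~\ref{thm:HH} and \eqref{eq:replace}, we have $\ehk(J)=\ehk(K)$ and $\ehk(IJ)=\ehk(IK)$. Part (a) is therefore Lemma~\ref{lem:defect}(c).

Suppose that $\ell>d$. We must show that
\begin{equation}\label{eq:goal}
\ehk(IK)\le(\ell-1)\,\ehk(I)+(2-\gamma_d)\,\ehk(K).
\end{equation}
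For this we use only that $K\subseteq I$ and that $K$ is generated by $\ell$ elements. Hence we may pass to $R[X]_{\m R[X]}$ and assume that the residue field is infinite.

Apply Proposition~\ref{prop:core} to $\ccc=(f_1,\dots,f_{d+1})$ and $\bbb=(f_{d+2},\dots,f_\ell)$, and put $H=\bbb+\ccc'$. Then $H$ is generated by $\ell-1$ elements, $K=H+(g)$, and
\[
\ehk\bigl(H+(g^2)\bigr)\le(2-\gamma_d)\,\ehk(K).
\]
As $g\in K\subseteq I$, the ideal $H+IK$ contains $H+(g^2)$. So
\[
\ehk(H+IK)\le(2-\gamma_d)\,\ehk(K).
\]
On the other hand, $(H+IK)^{[q]}/(IK)^{[q]}$ is generated by $\ell-1$ elements and is killed by $I^{[q]}$. So
\[
\ehk(IK)-\ehk(H+IK)\le(\ell-1)\,\ehk(I).
\]
Adding the last two inequalities gives \eqref{eq:goal}.

The remaining assertions are the case $I=J$ of (a) and (b), since $\gamma_d\,\ehk(J)>0$.
\end{proof}

\section{Parameter ideals and products}\label{sec:pairs}

If the $*$-spread is replaced by the number of generators, then tight closure disappears from the statement.

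\begin{cor}\label{cor:regular}
An $\m$-primary ideal $J$ is generated by a system of parameters if and only if
\[
\ehk(J^2)>(\mu(J)+1-\gamma_d)\,\ehk(J).
\]
In particular, $R$ is regular if and only if
\[
\ehk(\m^2)>(\edim R+1-\gamma_d)\,\ehk(\m).
\]
\end{cor}

\begin{proof}
If $\mu(J)=d$, then $\ehk(J^2)=(d+1)\ehk(J)$ by Lemma~\ref{lem:defect}(c). If $\mu(J)>d$, apply \eqref{eq:goal} with $I=K=J$ and $\ell=\mu(J)$.
\end{proof}

The regularity criterion $\ehk(\m)=1$ of Watanabe and Yoshida \cite{WY} requires $R$ to be formally unmixed. The criterion above has no such restriction.

We next consider pairs of ideals with no containment assumed between them.

\begin{prop}\label{prop:pairs}
Let $I$ and $J$ be $\m$-primary ideals such that $\ell^*(J)\ge2$ and $\ehk(I)>(1-\gamma_d)\,\ehk(J)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\ehk(IJ)=\ell^*(J)\,\ehk(I)+\ehk(J)$.
\item $\ell^*(J)=d$ and $\ehk(I+J)=\ehk(I)$.
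\end{enumerate}
If $R$ is a complete domain, the last condition in (b) means that $J\subseteq I^*$.
\end{prop}

\begin{proof}
Choose $K$ with $\ell=\ell^*(J)$ generators and $K\subseteq J\subseteq K^*$. Define $\delta$ as in Lemma~\ref{lem:defect}, and put $I'=I+J$. By \eqref{eq:replace}, condition (a) says that $\delta(I)=0$.

Assume (a). Lemma~\ref{lem:defect}(b) and \eqref{eq:replace} give $\ehk(I')=\ehk(I)$, and Lemma~\ref{lem:defect}(a) gives $\delta(I')=0$. If $\ell>d$, then Theorem~\ref{thm:main}(b) for $J\subseteq I'$ yields
\[
\delta(I')\ge\ehk(I')-(1-\gamma_d)\,\ehk(J)>0,
\]
a contradiction. So $\ell=d$.

Assume (b). By Theorem~\ref{thm:main}(a),
\[
\ehk(IJ)\ge\ehk(I'J)=d\,\ehk(I')+\ehk(J)=d\,\ehk(I)+\ehk(J).
\]
The opposite inequality holds because $\delta(I)\ge0$. The final statement follows from Theorem~\ref{thm:HH}.
\end{proof}

Some lower bound on $\ehk(I)/\ehk(J)$ is necessary in Proposition~\ref{prop:pairs}. In a regular ring, every $J$ gives equality in \eqref{eq:EV} with $I=\m$. More generally, let $R$ be excellent and analytically irreducible, with the same residue field as its normalization. Then Epstein and Vraciu \cite[Theorem 1]{EVr} show that, for any $\m$-primary $I$ and $J$,
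\[
\ehk(IJ^{[q]})=\ell^*(J)\,\ehk(I)+\ehk(J^{[q]})\qquad\text{for all }q\gg0.
\]

\section{Conormal modules and local homomorphisms}\label{sec:lech}

In this section the characteristic is arbitrary. Lech \cite{Le2} showed that if $I$ is an $\n$-primary ideal of a local ring $(S,\n)$ and $I/I^2$ is free over $S/I$, then its rank is at most $\edim S$. We prove that an ideal with more generators than this misses freeness by a definite amount.

\begin{prop}\label{prop:lech}
Let $(S,\n)$ be a local ring containing a field, with $s=\edim S\ge1$. If an $\n$-primary ideal $I$ is generated by $\ell>s$ elements, then
\[
\lambda(I/I^2)\le(\ell-\gamma_s)\,\lambda(S/I).
\]
\end{prop}

\begin{proof}
After completing, write $S=Q/\aaa$ with $Q=k[[x_1,\dots,x_s]]$. It suffices to prove the following statement, for every field $k$ and every proper ideal $\aaa$ of $Q$. If $f_1,\dots,f_\ell\in\m_Q$ with $\ell>s$, and $K=\aaa+(f_1,\dots,f_\ell)$ has finite colength, then
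\begin{equation}\label{eq:Q}
\lambda\bigl(Q/(\aaa+K^2)\bigr)\le(\ell+1-\gamma_s)\,\lambda(Q/K).
\end{equation}

First suppose that $k$ has characteristic $p>0$. Enlarging $k$ does not change these lengths, so we may assume that $k$ is infinite. Apply Proposition~\ref{prop:core} in $Q$ to $\ccc=(f_1,\dots,f_{s+1})$ and $\bbb=\aaa+(f_{s+2},\dots,f_\ell)$. Put $K'=\bbb+\ccc'+(g^2)$. Since $Q$ is regular, we obtain
\[
\lambda(Q/K')\le(2-\gamma_s)\,\lambda(Q/K).
\]
The ideal $K'$ contains $\aaa+K^2$. The quotient $K'/(\aaa+K^2)$ is killed by $K$, and it is generated by $f_{s+2},\dots,f_\ell$ together with the $s$ generators of $\ccc'$. Its length is therefore at most $(\ell-1)\lambda(Q/K)$, and \eqref{eq:Q} follows.

Now suppose that $k$ has characteristic zero. Choose $N$ with $\m_Q^N\subseteq\aaa+K^2$. Replacing $\aaa$ by $\aaa+\m_Q^N$ changes neither $K$ nor $\aaa+K^2$. We may then take the $f_i$, and a finite set of generators of $\aaa$ modulo $\m_Q^N$, to be polynomials without constant term. Let $A$ be the subring of $k$ generated by their coefficients.

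Expand the monomial multiples of the generators of $K$, and of $\aaa+K^2$, in the monomial basis of $Q/\m_Q^N$. This expresses the two colengths in \eqref{eq:Q} as coranks of two matrices over $A$. Since $A$ is a finitely generated domain over $\mathbb{Z}$, it has a maximal ideal modulo which both matrices keep their rank. The residue field of that ideal is finite. Reducing the polynomials, and again including the $N$th power of the maximal ideal in $\aaa$, we obtain data in positive characteristic with the same $s$, $\ell$ and colengths. So \eqref{eq:Q} follows from the first case.
\end{proof}

If $(R,\m)\to(S,\n)$ is a flat local homomorphism with $\m S$ primary to $\n$, then
\[
\lambda(\m S/\m^2S)=(\edim R)\,\lambda(S/\m S),
\]
and Lech deduced that $\edim R\le\edim S$. An approximate form of this equality is already enough.

\begin{cor}\label{cor:lech}
Let $(R,\m)\to(S,\n)$ be a local homomorphism such that $\m S$ is $\n$-primary. Assume that $S$ contains a field and that $s=\edim S\ge1$. If
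\[
\lambda(\m S/\m^2S)>(\edim R-\gamma_s)\,\lambda(S/\m S),
\]
then $\edim R\le\edim S$.
\end{cor}

\begin{proof}
Otherwise, apply Proposition~\ref{prop:lech} to $I=\m S$ with $\ell=\edim R$.
\end{proof}

In the next statement, $\mathrm{e}(-)$ denotes the Hilbert-Samuel multiplicity of a module, taken in dimension $\dim S/I$.

\begin{cor}\label{cor:FV}
Let $S$ be a regular local ring containing a field, and let $I$ be a proper ideal of height $h\ge1$. If $I$ is not generated by a regular sequence, then
\[
\mathrm{e}(I/I^2)\le(\mu(I)-\gamma_h)\,\mathrm{e}(S/I).
\]
\end{cor}

\begin{proof}
The hypothesis means that $\mu(I)>h$. Let $\p\supseteq I$ be a prime with $\dim S/\p=\dim S/I$. Then $S_\p$ has embedding dimension $h$, and $I_\p$ is a $\p S_\p$-primary ideal generated by $\mu(I)$ elements. Proposition~\ref{prop:lech} gives
\[
\lambda(I_\p/I_\p^2)\le(\mu(I)-\gamma_h)\,\lambda(S_\p/I_\p).
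\]
Multiply by $\mathrm{e}(S/\p)$ and sum over all such $\p$, using the associativity formula.
\end{proof}

We end by showing that the gap must depend on the dimension.

\begin{example}\label{ex:upper}
Let $d=2m\ge2$, and let $k$ have characteristic zero or sufficiently large characteristic. In $Q=k[[x_1,\dots,x_d]]$, put $y=x_1+\dots+x_d$ and
\[
J=(x_1^2,\dots,x_d^2,y^2).
\]
Then $\mu(J)=d+1$. Let $B=Q/(x_1^2,\dots,x_d^2)$, with its usual grading. Multiplication by $y^2$ from $B_j$ to $B_{j+2}$ is injective for $j\le m-1$ and surjective for $j\ge m-1$. In characteristic zero this is the hard Lefschetz theorem for $B$ \cite{St}. It persists in large characteristic, since it concerns the ranks of finitely many integer matrices. Hence $Q/J$ vanishes in degrees above $m$, and
\[
\lambda(Q/J)=\binom{2m}{m}+\binom{2m}{m-1}=\binom{2m+1}{m}.
\]

Let $N$ be the image in $(Q/J)^{d+1}$ of the relations on the given generators of $J$, graded by the degree of the coefficients. A relation whose last coefficient lies in $(x_1^2,\dots,x_d^2)$ is a combination of Koszul relations, and so maps to zero in $N$. Thus $N_j$ is a quotient of the kernel of $y^2\colon B_j\to B_{j+2}$. It follows that $N_j=0$ for $j<m$. Also $N_j=0$ for $j>m$, because $(Q/J)_j=0$. Therefore
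\[
\lambda(N)\le\binom{2m}{m}-\binom{2m}{m+2}=\frac{4}{d+4}\,\lambda(Q/J).
\]
Since $J/J^2\cong(Q/J)^{d+1}/N$, we conclude that
\[
\lambda(J/J^2)\ge\Bigl(d+1-\frac{4}{d+4}\Bigr)\lambda(Q/J).
\]
In positive characteristic, every ideal of $Q$ is tightly closed and has Hilbert-Kunz multiplicity equal to its colength, so $\ell^*(J)=d+1$. Consequently $\gamma_d$ cannot be replaced by any number larger than $4/(d+4)$, either in \eqref{eq:gap} or in Proposition~\ref{prop:lech}.
\end{example}

\begin{thebibliography}{EVa}

\bibitem[Ep]{Ep} N. Epstein, {\em A tight closure analogue of analytic spread}, Math. Proc. Cambridge Philos. Soc. {\bf 139} (2005), 371--383.

\bibitem[EVa]{EVa} N. Epstein and J. Validashti, {\em Hilbert-Kunz multiplicity of products of ideals}, Beitr. Algebra Geom. {\bf 57} (2016).

\bibitem[EVr]{EVr} N. Epstein and A. Vraciu, {\em A length characterization of $*$-spread}, Osaka J. Math. {\bf 45} (2008), 445--456.

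\bibitem[Fe]{Fe} D. Ferrand, {\em Suite r\'eguli\`ere et intersection compl\`ete}, C. R. Acad. Sci. Paris S\'er. A-B {\bf 264} (1967), A427--A428.

\bibitem[HH]{HH} M. Hochster and C. Huneke, {\em Tight closure, invariant theory, and the Brian\c con-Skoda theorem}, J. Amer. Math. Soc. {\bf 3} (1990), 31--116.

\bibitem[Ku]{Ku} E. Kunz, {\em Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. {\bf 91} (1969), 772--784.

\bibitem[Le1]{Le1} C. Lech, {\em On the associativity formula for multiplicities}, Ark. Mat. {\bf 3} (1957), 301--314.

\bibitem[Le2]{Le2} C. Lech, {\em Inequalities related to certain couples of local rings}, Acta Math. {\bf 112} (1964), 69--89.

\bibitem[MM]{MM} C. Meng and A. Mukhopadhyay, {\em $h$-function, Hilbert-Kunz density function and Frobenius-Poincar\'e function}, preprint, 2023.

\bibitem[Mo]{Mo} P. Monsky, {\em The Hilbert-Kunz function}, Math. Ann. {\bf 263} (1983), 43--49.

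\bibitem[MT]{MT} P. Monsky and P. Teixeira, {\em $p$-fractals and power series. I}, J. Algebra {\bf 280} (2004), 505--536.

\bibitem[NR]{NR} D. G. Northcott and D. Rees, {\em Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. {\bf 50} (1954), 145--158.

\bibitem[St]{St} R. P. Stanley, {\em Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods {\bf 1} (1980), 168--184.

\bibitem[Va]{Va} W. V. Vasconcelos, {\em Ideals generated by $R$-sequences}, J. Algebra {\bf 6} (1967), 309--316.

\bibitem[WY]{WY} K.-i. Watanabe and K.-i. Yoshida, {\em Hilbert-Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra {\bf 230} (2000), 295--317.

\end{thebibliography}
\end{document}
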